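\documentclass[12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\allowdisplaybreaks

\begin{document}
\title{A short proof of the $L^q$-dimension formula for \\ Hueter-Lalley type self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Fraser and Kempton on the $L^q$-dimensions of the \emph{K\"aenm\"aki measure} on a bunched planar self-affine set. The proof counts pairs of points and uses no nonlinear potential theory. It also gives more, determining the moment sums up to a constant factor. The same argument covers \emph{self-affine measures} at each $q$ where the metric bunching condition holds, and an example shows that this restriction on $q$ is needed.
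\end{abstract}

\setlength{\parskip}{.3cm}\setlength{\parindent}{0cm}

\section{Introduction}

The dimension theory of self-affine sets is guided by two formulae of Falconer, one for the Hausdorff dimension of the set \cite{affine} and one for the $L^q$-dimensions of measures on it \cite{falconerlq}. Both were found by randomising the translations (see also \cite{barralfeng}), and verifying them for a given system is a separate problem.

For Hausdorff dimension this was done by Hueter and Lalley \cite{HuLal} for a class of systems with positive matrices. Dynamical methods followed \cite{barany, falconerkempton}, and B\'ar\'any, Hochman and Rapaport \cite{BHR} have since treated very general planar systems. These results do not give the $L^q$-dimensions for $q>1$. Fraser and Kempton \cite{FK} computed those, for a range of $q$, on a class extending that of Hueter and Lalley. Related multifractal results, under a separation condition on projections, appear in \cite{BKK}.

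In this article we simplify the proof of the Fraser-Kempton theorem. Their argument, the only one we know of, has two parts. The first starts from the nonlinear energy of Hunt and Kaloshin \cite{huntkaloshin} and reduces it to a series over words, by changing the exponent, inserting geometric weights and applying Jensen's inequality twice. The second bounds this series by cutting each word at the time when it drives a given direction out of the negative quadrant. This leads to a geometric series, and requires a growth rate $\gamma$, defined one direction at a time, to be uniform over directions.

We replace each part by one observation. First, if a set of sequences has mass $m$, then at least half of the pairs drawn from it have a common prefix of mass greater than $m/2$. This bounds the $q$th moment sum directly by a weighted count of close \emph{pairs}. Second, removing a fixed number of letters from the end of every word shows that the supremum $h$ of the resulting series satisfies $h\leq K+h/2$. The number of letters may depend on the direction, so the definition of $\gamma$ is used just as it stands. Neither step loses anything in the exponent, and so we obtain the exact order of the moment sums of the K\"aenm\"aki measure.

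Several ingredients are borrowed. Sorting pairs by their common prefix goes back to \cite{affine}. Our series $G$ is a variant of the series $r^q_s$ of \cite{FK}, and the different treatment of the two quadrants, including the standard estimate (\ref{cone}), is as in that paper. Letting the number of steps depend on the starting point is a device of Malyshev and Men'shikov from the stability theory of Markov chains, see \cite{meyntweedie}. No result of \cite{FK} is assumed.

\section{$L^q$-dimensions}

Let $\mu$ be a compactly supported Borel probability measure on $\mathbb R^2$. For $0<\delta<1$ and $q\geq 0$ put
\[
M^q_\delta(\mu)=\sum_Q \mu(Q)^q,
\]
where $Q$ runs over the half-open $\delta$-mesh squares of positive measure. (Using closed squares changes this by a bounded factor.) Write
\[
m^q_\delta(\mu)=M^q_\delta(\mu)^{1/(q-1)}\quad (q\neq 1),\qquad m^1_\delta(\mu)=\exp\sum_Q\mu(Q)\log\mu(Q).
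\]
The lower and upper $L^q$-dimensions $\underline D^q(\mu)$ and $\overline D^q(\mu)$ are the lower and upper limits of $\log m^q_\delta(\mu)/\log\delta$ as $\delta\to0$, and $D^q(\mu)$ is their common value when they agree. Since $m^q_\delta(\mu)$ is the power mean of order $q-1$ of the numbers $\mu(Q)$, with weights $\mu(Q)$, it is non-decreasing in $q$.

We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ which may depend on the system, the measure and the exponents, but not on scales, words or vectors. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\subsection{Measures on self-affine sets}

Let $\Lambda$ be a finite set with at least two elements, and let $T_i=A_i+t_i$, $i\in\Lambda$, be invertible affine contractions of the plane with attractor $F=\bigcup_i T_i(F)$. Let $\Sigma=\Lambda^{\mathbb N}$ and let $\Pi:\Sigma\to F$ be the coding map. A measure on $\Sigma$ and its image under $\Pi$ are given the same name.

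Sums over $w$ run over all finite words, including the empty one. For $w=w_1\cdots w_n$ we write $|w|=n$, $A_w=A_{w_1}\cdots A_{w_n}$ and $T_w=T_{w_1}\circ\cdots\circ T_{w_n}$, and $[w]\subseteq\Sigma$ is the corresponding cylinder. For $a,b\in\Sigma$, the first $n$ letters of $a$ form the word $a|_n$, and $a\wedge b$ is the longest common prefix. The singular values $\alpha_1(w)\geq\alpha_2(w)$ of $A_w$ satisfy
\[
\alpha_2(w)|v|\leq|A_wv|\leq\alpha_1(w)|v|,
\]
and $\alpha_1$ is submultiplicative while $\alpha_2$ is supermultiplicative. Set $\phi^s=\alpha_1^s$ for $0\leq s\leq1$ and $\phi^s=\alpha_1\alpha_2^{s-1}$ for $s>1$. The \emph{affinity dimension} is
\[
d=\inf\Big\{s:\sum_w\phi^s(w)<\infty\Big\}>0.
\]
The \emph{K\"aenm\"aki measure} is the measure in the following statement \cite{kaenmaki, baranyrams}.

\begin{prop}\label{gibbs}
If the matrices $A_i$ have strictly positive entries and $d\leq 1$, then there is an ergodic shift-invariant probability measure $\mu$ on $\Sigma$ with $\mu[w]\asymp\alpha_1(w)^d$.
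\end{prop}

The \emph{self-affine measure} with positive probability weights $\{p(i)\}_{i\in\Lambda}$ is given by $\mu[w]=p(w_1)\cdots p(w_n)$. For $q>1$ its predicted $L^q$-dimension is
\[
d(q)=\sup\Big\{s:\sum_w\mu[w]^q\phi^s(w)^{1-q}<\infty\Big\}>0.
\]
Falconer \cite[Theorem 7.2]{falconerlq} proved that, for every choice of translations and every $q>1$,
\begin{equation}\label{upper}
\overline D^q(\mu)\leq d(q).
\end{equation}
We use (\ref{upper}) only for the upper bound in Theorem \ref{bernoulli}.

\section{Our setting and main results}

Let $\mathcal Q_2=\{(x,y):xy\leq0\}$ be the negative quadrant, viewed as a closed double cone. For $v\neq0$ put
\[
N_k(v)=\#\{c\in\Lambda^k:A_cv\in\mathcal Q_2\},\qquad \gamma=\sup_{v\neq0}\ \limsup_{k\to\infty}N_k(v)^{1/k}.
\]
This is the constant $\gamma$ of \cite{FK}, written with vectors in place of angles. The hypotheses are also those of \cite{FK}.

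(S) \textbf{Separation}: The sets $T_i(F)$, $i\in\Lambda$, are pairwise disjoint.

(P) \textbf{Positivity}: Every entry of every $A_i$ is strictly positive.

(B) \textbf{Bunching at $q$}: $\gamma\,\alpha_1(i)^{qd}<\alpha_2(i)^{(q-1)d}$ for all $i\in\Lambda$.

(MB) \textbf{Metric bunching at $q$}: $\gamma\,p(i)^q<\alpha_2(i)^{(q-1)d(q)}$ for all $i\in\Lambda$.

Under (P), if $A_iv\in\mathcal Q_2$ and $v\neq0$ then $v$ lies in the interior of $\mathcal Q_2$. Hence $\gamma$ is the same whether the quadrant is taken open or closed. Hence also $\gamma\leq L$ whenever no non-zero vector lies in more than $L$ of the cones $A_i^{-1}\mathcal Q_2$, since then $N_{k+1}\leq LN_k$.

Our main result is \cite[Theorem 2]{FK}, strengthened by the estimate (\ref{sharp}).

\begin{theo}\label{main}
Assume (S), (P) and $d\leq1$, and let $\mu$ be the K\"aenm\"aki measure. Suppose that (B) holds at some $q\geq2$, and let $q_0$ be the supremum of such $q$. Then for every $q\in[0,q_0)$
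\begin{equation}\label{sharp}
m^q_\delta(\mu)\asymp\delta^d,
\end{equation}
and $D^q(\mu)=d=\dim_{\mathrm H}F$.
\end{theo}

The companion result for self-affine measures is as follows.

\begin{theo}\label{bernoulli}
Assume (S) and (P), and let $\mu$ be a self-affine measure. Then $D^q(\mu)=d(q)$ for every $q\geq2$ at which (MB) holds. If $\gamma=1$ and $q_0$ is the supremum of these $q$, then (MB) holds throughout $[2,q_0)$.
\end{theo}

In \cite[Theorem 3]{FK} the formula is stated on all of $[2,q_0)$ for any $\gamma$, although the proof there uses (MB) at the value of $q$ in question. We do not prove that wider statement, because it is false. Unlike (B), condition (MB) need not pass from larger $q$ to smaller $q$, and Section \ref{example} gives a counterexample.

\section{Proofs}

We begin with the K\"aenm\"aki measure and return to self-affine measures in Section \ref{bernoullisection}. Theorem \ref{main} reduces to the single estimate
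\begin{equation}\label{goal}
M^q_\delta(\mu)\lesssim\delta^{(q-1)d}\qquad\text{whenever (B) holds at }q\geq2.
\end{equation}
To see this, stop each sequence at its first prefix $w$ with $\alpha_1(w)\leq\delta$. These words have disjoint cylinders and satisfy $\alpha_1(w)\geq\delta\min_i\alpha_2(i)$, so $\mu[w]\gtrsim\delta^d$. Thus $F$ is covered by $\lesssim\delta^{-d}$ sets $T_w(F)$ of diameter $\lesssim\delta$, giving $\dim_{\mathrm H}F\leq d$ and $m^0_\delta(\mu)\gtrsim\delta^d$. Given $q\in[0,q_0)$, choose $q'\geq\max\{q,2\}$ at which (B) holds. Then (\ref{goal}) yields
\[
\delta^d\lesssim m^0_\delta(\mu)\leq m^q_\delta(\mu)\leq m^{q'}_\delta(\mu)\lesssim\delta^d,
\]
which is (\ref{sharp}). In the same way $M^2_\delta(\mu)\lesssim\delta^d$, and so $\dim_{\mathrm H}F\geq d$, because the correlation dimension of a measure is a lower bound for the Hausdorff dimension of its support.

\subsection{The case $q\geq2$}

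We isolate what is needed of the measure, so that one argument serves for both theorems.

\begin{prop}\label{moment}
Assume (S) and (P). Let $q\geq2$ and $t>0$, and let $\mu$ be a fully supported probability measure on $\Sigma$ such that
\begin{enumerate}
\item[(i)] $\mu[uw]\lesssim\mu[u]\mu[w]$ for all words $u,w$;
\item[(ii)] $\sum_{w:\,\alpha_1(w)\leq r}\mu[w]^q\lesssim r^t$ for all $r>0$;
\item[(iii)] $\mu[w]^q\lesssim\beta^{|w|}\alpha_2(w)^t$ for all words $w$, where $\beta\gamma<1$.
\end{enumerate}
Then $M^q_\delta(\mu)\lesssim\delta^t$.
\end{prop}

This gives (\ref{goal}) on taking $t=(q-1)d$. Indeed, by Proposition \ref{gibbs} and the sub- and supermultiplicativity of the singular values, the K\"aenm\"aki measure satisfies (i), and it satisfies (iii) with $\beta=\max_i\alpha_1(i)^{qd}\alpha_2(i)^{-t}$. The inequality $\beta\gamma<1$ is exactly (B). For (ii) we use $\mu[w]^q\lesssim\mu[w]\alpha_1(w)^t$ to get
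\[
\sum_{w:\,\alpha_1(w)\leq r}\mu[w]^q\lesssim\int\sum_{n:\,\alpha_1(a|_n)\leq r}\alpha_1(a|_n)^t\,d\mu(a)\leq\frac{r^t}{1-\max_i\alpha_1(i)^t}.
\]

It remains to prove Proposition \ref{moment}. Note that $\mu$ has no atoms, since an atom would make the sum in (ii) infinite. The following lemma, proved in Section \ref{pairsection}, takes us from $q$th powers to pairs.

\begin{lemma}\label{pairs}
If $\mu$ has no atoms and $q\geq2$, then every Borel set $E\subseteq\Sigma$ satisfies
\[
\mu(E)^q\leq2^{q-1}\iint_{E\times E}\mu[a\wedge b]^{q-2}\,d\mu(a)\,d\mu(b).
\]
\end{lemma}

Apply this to $E=\Pi^{-1}(Q)$ and sum over the mesh squares $Q$. We obtain
\[
M^q_\delta(\mu)\lesssim\iint_{|\Pi a-\Pi b|\leq2\delta}\mu[a\wedge b]^{q-2}\,d\mu(a)\,d\mu(b).
\]
The pairs whose longest common prefix is $w$ are the pairs $(wa,wb)$ with $a_1\neq b_1$, and $\Pi(wa)-\Pi(wb)=A_w(\Pi a-\Pi b)$. By (i) we have $\mu\{wa:a\in B\}\lesssim\mu[w]\mu(B)$ for cylinders $B$, and hence for all Borel sets $B$. Removing the prefix from both sequences therefore contributes a factor $\mu[w]^2$, and summing over $w$ gives
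\begin{equation}\label{reduction}
M^q_\delta(\mu)\lesssim\iint_{a_1\neq b_1}G\Big(\frac{\Pi a-\Pi b}{2\delta}\Big)\,d\mu(a)\,d\mu(b),
\end{equation}
where
\[
G(v)=\sum_{w:\,|A_wv|\leq1}\mu[w]^q.
\]
By (S), $|\Pi a-\Pi b|\gtrsim1$ when $a_1\neq b_1$. So Proposition \ref{moment} follows from (\ref{reduction}) and the next lemma.

\subsubsection{Bounding $G$}

\begin{lemma}\label{green}
Under the hypotheses of Proposition \ref{moment}, $G(v)\lesssim|v|^{-t}$ for all $v\neq0$.
\end{lemma}

\begin{proof}
Suppose first that $v\notin\mathcal Q_2$, say $v=(x,y)$ with $x,y>0$. Choose $\kappa\in(0,1]$ so that any two entries in the same row of any $A_i$ have ratio at least $\kappa$. This property survives multiplication on the left by a positive matrix, so $A_w$ has it for every non-empty $w$. Hence $A_wv$ is, in each coordinate, at least $\kappa(x+y)$ times either column of $A_w$. It follows that
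\begin{equation}\label{cone}
|A_wv|\geq\tfrac12\kappa\,\alpha_1(w)|v|,
\end{equation}
which is also true for the empty word. By (ii) there is thus a constant $K$ with $|v|^tG(v)\leq K$ for all $v\notin\mathcal Q_2$.

For general $v\neq 0$, consider the partial sums
\[
H_n(v)=|v|^t\sum_{|w|\leq n,\ |A_wv|\leq1}\mu[w]^q,\qquad h_n=\sup_{v\neq0}H_n(v).
\]
If $|A_wv|\leq1$ then $|v|\leq\alpha_2(w)^{-1}$, so
\[
h_n\leq K_n:=\sum_{|w|\leq n}\mu[w]^q\alpha_2(w)^{-t}<\infty.
\]
Let $k\geq1$. The words of length less than $k$ contribute at most $K_k$ to $H_n(v)$. Write every other word as $w=uc$ with $|c|=k$. By (i), (iii) and $|v|\leq\alpha_2(c)^{-1}|A_cv|$,
\[
|v|^t\mu[uc]^q\leq C\beta^k\,|A_cv|^t\mu[u]^q,
\]
where $C$ does not depend on $k$. Summing over $u$ and $c$ with $|u|\leq n$ and $|A_uA_cv|\leq1$ gives
\begin{equation}\label{drift}
H_n(v)\leq K_k+C\beta^k\sum_{c\in\Lambda^k}H_n(A_cv)\leq K_k+C\beta^k|\Lambda|^kK+C\beta^kN_k(v)\,h_n,
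\end{equation}
since $H_n(A_cv)\leq K$ unless $A_cv\in\mathcal Q_2$.

As $\beta\gamma<1$, each direction $v$ has some $k$ with $C\beta^kN_k(v)\leq1/2$. The same $k$ works for nearby directions, because $\mathcal Q_2$ is closed. By compactness of the circle, finitely many values of $k$ serve all directions. So (\ref{drift}) gives
\[
h_n\leq K'+\tfrac12h_n
\]
with $K'$ independent of $n$. Hence $h_n\leq2K'$, and we let $n\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{pairs}}\label{pairsection}

We may assume that $m=\mu(E)>0$. Fix $a\in E$ and let $Z$ be the largest cylinder containing $a$ with $\mu(Z)\leq m/2$, which exists because $a$ is not an atom. If $b\notin Z$ then $[a\wedge b]$ is a larger cylinder containing $a$, so $\mu[a\wedge b]>m/2$. Since $\mu(E\setminus Z)\geq m/2$ and $q\geq2$,
\[
\int_E\mu[a\wedge b]^{q-2}\,d\mu(b)\geq(m/2)^{q-1}.
\]
Integrating over $a\in E$ proves the lemma, and completes the proof of Theorem \ref{main}. \qed

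\subsection{Bernoulli measures}\label{bernoullisection}

We now prove Theorem \ref{bernoulli}. Suppose that (MB) holds at $q\geq2$. Let $0<s<d(q)$ and $t=(q-1)s$. Condition (i) is immediate, and (iii) holds with $\beta=\max_ip(i)^q\alpha_2(i)^{-t}$, for which $\beta\gamma<1$ by (MB). Since $\phi^s\leq\alpha_1^s$,
\[
\sum_{w:\,\alpha_1(w)\leq r}\mu[w]^q\leq r^t\sum_w\mu[w]^q\phi^s(w)^{1-q}\lesssim r^t,
\]
which is (ii). Proposition \ref{moment} gives $\underline D^q(\mu)\geq s$. Letting $s\to d(q)$ and using (\ref{upper}), we get $D^q(\mu)=d(q)$.

When $\gamma=1$, (MB) reads $p(i)<\alpha_2(i)^{(q-1)d(q)/q}$, so for the last assertion it is enough to show that $(q-1)d(q)/q$ is non-decreasing. Let $2\leq q<q'$ and $\lambda=\frac{(q-1)q'}{q(q'-1)}<1$. The function $s\mapsto\log\phi^s(w)$ is concave and vanishes at $0$, so $\phi^{\lambda s}\geq(\phi^s)^\lambda$ and
\[
\mu[w]^{q'}\phi^{\lambda s}(w)^{1-q'}\leq\big(\mu[w]^q\phi^s(w)^{1-q}\big)^{q'/q}.
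\]
The right hand side is summable for $s<d(q)$. Thus $d(q')\geq\lambda d(q)$, as required. \qed

\subsubsection{Why is (MB) needed at the given value of $q$?}\label{example}

This section plays no part in the proofs above. We construct a system satisfying (S) and (P) for which (MB) holds at $q=20$ and yet $\underline D^2(\mu)<d(2)$.

For an interval $I=[y,x]\subset(0,1)$ with $y<x$ let
\[
B_I=\begin{pmatrix}x&1-x\\y&1-y\end{pmatrix}.
\]
Then $B_Iv\in\mathcal Q_2$ exactly when $z\mapsto zv_1+(1-z)v_2$ vanishes somewhere on $I$. So disjoint intervals give cones $B_I^{-1}\mathcal Q_2$ which meet only at the origin. Fix disjoint intervals $I_3,I_4,I_5\subset(0,1/3)$. For small $\rho>0$ put $I=[\frac{1-\rho}2,\frac{1+\rho}2]$ and
\begin{align*}
A_1=A_2&=\rho^2B_I, & t_1&=0,\quad t_2=(1,-1), & p(1)=p(2)&=p,\\
A_j&=\rho^{40}B_{I_j}, & t_j&=(j,j), & p(j)&=2^{-12},
\end{align*}
where $j=3,4,5$ and $p=(1-3\cdot2^{-12})/2\in(0.49,0.5)$. For small $\rho$, (S) and (P) hold and $\gamma\leq2$. The matrix $A_1$ is symmetric, with eigenvalue $\rho^2$ on $(1,1)$ and $\rho^3$ on $(1,-1)$. Also $\alpha_2(j)\geq\eta\rho^{40}$ for $j=3,4,5$, with $\eta>0$ independent of $\rho$.

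A product of matrices of the form $B_I$ is stochastic, so its norm lies in $[1,\sqrt2]$. Hence, for $q\in\{2,20\}$ and $\rho$ small, we have $d(q)<1$ and $\rho^{-2(q-1)d(q)}=X_q$, where $X_q$ is the positive root of
\[
2p^qX+3\cdot2^{-12q}X^{20}=1.
\]
This root does not depend on $\rho$. We have $X_2>1.8$, because $1.8^{20}<2^{17}$. We also have $2^{-240}X_{20}^{20}<1/3$, so $X_{20}<2^{12}$. Writing $t=19d(20)$, it follows that
\begin{align*}
\gamma\,p(i)^{20}\alpha_2(i)^{-t}&\leq2^{-19}X_{20}^{3/2}<\tfrac12 &&(i=1,2),\\
\gamma\,p(j)^{20}\alpha_2(j)^{-t}&\leq2^{-239}X_{20}^{20}\,\eta^{-t}<\tfrac23\,\eta^{-t} &&(j=3,4,5).
\end{align*}
Since $t\to0$ as $\rho\to0$, we may fix $\rho$ so that (MB) holds at $q=20$.

Now let $\delta=\rho^{6n}$, and for $u\in\{1,2\}^{2n}$ let $E_u=\bigcup_{w\in\{1,2\}^n}T_{uw}(F)$. Here
\[
T_{uw}(z)=T_u(0)+A_1^{2n}T_w(0)+A_1^{3n}z
\]
and $T_w(0)$ is a bounded multiple of $(1,-1)$, so $E_u$ has diameter $\lesssim\delta$. These $4^n$ sets are disjoint, each has measure $2^np^{3n}$, and each meets boundedly many mesh squares. Therefore
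\[
M^2_\delta(\mu)\gtrsim\sum_u\mu(E_u)^2=(16p^6)^n\geq5^{-n}.
\]
As $X_2^3>1.8^3>5$, we conclude that
\[
\underline D^2(\mu)\leq\frac{\log5}{6\log(1/\rho)}<\frac{\log X_2^3}{6\log(1/\rho)}=d(2).
\]

\begin{thebibliography}{99}

\bibitem{barany} B.~B\'ar\'any, On the Ledrappier-Young formula for self-affine measures, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{159} (2015), 405--432.

\bibitem{BHR} B.~B\'ar\'any, M.~Hochman and A.~Rapaport, Hausdorff dimension of planar self-affine sets and measures, \emph{Invent. Math.} \textbf{216} (2019), 601--659.

\bibitem{baranyrams} B.~B\'ar\'any and M.~Rams, Dimension maximizing measures for self-affine systems, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 553--576.

\bibitem{barralfeng} J.~Barral and D.-J.~Feng, Multifractal formalism for almost all self-affine measures, \emph{Comm. Math. Phys.} \textbf{318} (2013), 473--504.

\bibitem{BKK} A.~Batsis, A.~K\"aenm\"aki and T.~Kempton, Local dimension spectrum for dominated planar self-affine sets, arXiv:2401.13626.

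\bibitem{affine} K.~J.~Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{103} (1988), 339--350.

\bibitem{falconerlq} K.~J.~Falconer, Generalized dimensions of measures on self-affine sets, \emph{Nonlinearity} \textbf{12} (1999), 877--891.

\bibitem{falconerkempton} K.~J.~Falconer and T.~Kempton, Planar self-affine sets with equal Hausdorff, box and affinity dimensions, \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018), 1369--1388.

\bibitem{FK} J.~M.~Fraser and T.~Kempton, On the $L^q$-dimensions of measures on Hueter-Lalley type self-affine sets, \emph{Proc. Amer. Math. Soc.} \textbf{146} (2018), 161--173. Statements and numbering are quoted from arXiv:1607.00894.

\bibitem{HuLal} I.~Hueter and S.~P.~Lalley, Falconer's formula for the Hausdorff dimension of a self-affine set in $\mathbb R^2$, \emph{Ergodic Theory Dynam. Systems} \textbf{15} (1995), 77--97.

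\bibitem{huntkaloshin} B.~R.~Hunt and V.~Yu.~Kaloshin, How projections affect the dimension spectrum of fractal measures, \emph{Nonlinearity} \textbf{10} (1997), 1031--1046.

\bibitem{kaenmaki} A.~K\"aenm\"aki, On natural invariant measures on generalised iterated function systems, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{29} (2004), 419--458.

\bibitem{meyntweedie} S.~P.~Meyn and R.~L.~Tweedie, State-dependent criteria for convergence of Markov chains, \emph{Ann. Appl. Probab.} \textbf{4} (1994), 149--168.

\end{thebibliography}

\end{document}
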